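\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\F}{\mathbb F_q}
\newtheorem{Theorem}{Theorem}

\title{Counting permutation polynomials of degree less than $q-2$
by a variance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with a smaller constant, of the estimate of
Konyagin and Pappalardi for the number of permutations of $\F$ whose
polynomial has degree less than $q-2$. It consists of computing one
variance and uses no exponential sums.
\end{abstract}
\maketitle

Let $q>2$ be a prime power and let $\mathcal S(\F)$ be the set of
permutations of the field $\F$. Each $\sigma\in\mathcal S(\F)$ is
induced by exactly one polynomial of degree less than $q$, namely
$$f_\sigma(x)=\sum_{c\in\F}\sigma(c)\left(1-(x-c)^{q-1}\right).$$
Background on these \emph{permutation polynomials} can be found in
\cite[Chapter~7]{LN}.

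Lidl and Mullen \cite{LM} asked how many permutation polynomials there
are of each degree. For the number $N$ of permutations with
$\deg f_\sigma<q-2$, Konyagin and Pappalardi \cite{KP} proved that
\begin{equation}\label{kp}
|N-(q-1)!|\le\sqrt{2e/\pi}\;q^{q/2}.
\end{equation}
They combine inclusion--exclusion, exponential sums, the inequality of
the means and an estimate for the middle binomial coefficient. For
prime $q$, Das \cite{D} expressed $N$ through the permanent of a matrix
of roots of unity and obtained an error term of order $q^{(q+1)/2}$.
Kim and Kim \cite{KK} extended his formula to all $q$. Their
Theorem~3.1 states a bound equivalent to \eqref{kp} with constant $1$.
They argue from the eigenvalues of the matrix, which are Gauss sums, but
do not write out the passage from the eigenvalues to the permanent.

The proof below needs only the number of solutions of one or two linear
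equations. We regard $N$ as the number of permutations lying on a
hyperplane, observe that $q!$ linear forms give this same count, and
compare with the variance of the count for a random linear form. Both
ideas have been used elsewhere. The variance computation is standard in
incidence geometry; see Murphy and Petridis \cite[Lemmas~1 and~2]{MP}.
Bounding one term of a sum of squares by means of its symmetric copies
is how Eberhard, Manners and Mrazovi\'c \cite[Proposition~2.1]{EMM}
estimate the Fourier coefficients of the set of bijections, starting
from Parseval's identity. No result of these papers is assumed.

\begin{Theorem}\label{main}
Let $q>2$ and
$N=\#\{\sigma\in\mathcal S(\F)\ |\ \deg f_\sigma<q-2\}$. Then
$$|N-(q-1)!|\le\left(1-\frac1q\right)q^{q/2}.$$
\end{Theorem}

Since $2e>\pi$, this implies \eqref{kp} for every $q>2$.\bigskip

The table compares the two sides for small $q$. The values of $N$ come
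from \cite{KP}, except that for $q=8$ we use $N=8\cdot672=5376$ from
\cite[Example~2.2]{KK}; the arXiv version of \cite{KP} prints $5368$.
\bigskip

\begin{center}
\begin{tabular}{|r|r|r|r|r|r|r|r|}\hline
$q$ & 3 & 4 & 5 & 7 & 8 & 9 & 11\\ \hline
$|N-(q-1)!|$ & 2 & 6 & 4 & 90 & 336 & 1800 & 6150\\ \hline
$\lfloor(1-1/q)q^{q/2}\rfloor$ & 3 & 12 & 44 & 777 & 3584 & 17496 &
485587\\ \hline
\end{tabular}
\end{center}\bigskip

\noindent\textbf{Proof.} For any function $g:\F\to\F$, put
$$g\cdot\sigma=\sum_{c\in\F}g(c)\sigma(c),\qquad
n(g)=\#\{\sigma\in\mathcal S(\F)\ |\ g\cdot\sigma=0\}.$$
The coefficient of $x^{q-1}$ in $f_\sigma$ is $-\sum_c\sigma(c)$, which
is $0$ because $q>2$, and the coefficient of $x^{q-2}$ is
$-\sum_c c\,\sigma(c)$. Hence $N=n(\mathrm{id})$. If $\pi$ is a
permutation, then $\pi\cdot(\sigma\circ\pi)=\mathrm{id}\cdot\sigma$, and
$\sigma\circ\pi$ runs through $\mathcal S(\F)$ as $\sigma$ does. So
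\begin{equation}\label{sym}
n(\pi)=N\qquad\text{for every }\pi\in\mathcal S(\F).
\end{equation}

Now choose $g$ uniformly at random among all $q^q$ functions, and let
$X_\sigma$ be the indicator of the event $g\cdot\sigma=0$. This is a
nontrivial linear equation in the values of $g$, so it holds with
probability $1/q$. Thus $n(g)=\sum_\sigma X_\sigma$ has mean $(q-1)!$.

If $\tau$ is one of the $q-1$ permutations $a\sigma$ with $a\in\F^*$,
then $X_\tau=X_\sigma$, and their covariance is $1/q-1/q^2$. For every
other permutation $\tau$, the equations $g\cdot\sigma=0$ and
$g\cdot\tau=0$ are linearly independent. They hold together with
probability $1/q^2$, and the covariance is $0$. Adding over all pairs
$(\sigma,\tau)$, we find the variance of $n(g)$:
\begin{equation}\label{var}
\frac1{q^q}\sum_{g:\F\to\F}\bigl(n(g)-(q-1)!\bigr)^2
=q!\,(q-1)\left(\frac1q-\frac1{q^2}\right)
=q!\left(1-\frac1q\right)^2.
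\end{equation}

Keep only the $q!$ terms in which $g$ is a permutation. By \eqref{sym},
$$\frac{q!}{q^q}\bigl(N-(q-1)!\bigr)^2\le q!\left(1-\frac1q\right)^2,$$
which is the theorem.\hfill$\blacksquare$\bigskip\bigskip

\noindent\textbf{Conclusion.} We end with three remarks, none of which
is needed for Theorem~\ref{main}.

First, computations led the authors of \cite{KP} to suggest that
\eqref{kp} holds with the constant $\sqrt{e/(2\pi)}=0.657\dots$\,. This
follows by keeping more terms of \eqref{var}. Write $D(g)=n(g)-(q-1)!$
and $E=N-(q-1)!$. Given a permutation $\pi$ and a pair $\{a,b\}$ of
distinct elements of $\F$, consider the $q$ functions $g$ that agree
with $\pi$ outside $\{a,b\}$ and satisfy $g(a)+g(b)=\pi(a)+\pi(b)$.
Since $\sigma(a)\ne\sigma(b)$, each permutation $\sigma$ has
$g\cdot\sigma=0$ for exactly one of them, so their values $D(g)$ add up
to $0$. Exactly two of them are permutations. Over the other $q-2$ we
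therefore have $\sum D(g)=-2E$, and so $\sum D(g)^2\ge4E^2/(q-2)$ by
the Cauchy--Schwarz inequality.

Each of these $q-2$ functions takes either two values twice or one value
three times, and no other value more than once. It therefore arises from
at most four pairs $\{a,b\}$, with at most two choices of $\pi$ for each
pair. Hence
$$\sum_{g:\F\to\F}D(g)^2\ge
q!\,E^2+\frac{q!}{8}\binom q2\frac{4E^2}{q-2}
\ge q!\,E^2\,\frac{q+5}4,$$
and \eqref{var} gives
$$|N-(q-1)!|\le\frac{2}{\sqrt{q+5}}\left(1-\frac1q\right)q^{q/2}.$$
The coefficient of $q^{q/2}$ is less than $0.64$ for all $q>2$, and it
tends to $0$.

Second, the same proof treats any one coefficient. For $1\le i\le q-2$,
the coefficient of $x^i$ in $f_\sigma$ is $-g\cdot\sigma$, where
$g(c)=c^{q-1-i}$. With $d=\gcd(i,q-1)$, there are $q!/(d!)^{(q-1)/d}$
distinct functions $g\circ\pi$, and $n$ takes the same value on all of
them. By \eqref{var}, the number of permutations for which this
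coefficient vanishes differs from $(q-1)!$ by at most
$(1-1/q)(d!)^{(q-1)/(2d)}q^{q/2}$. Several coefficients at once are
treated by exponential sums in \cite{KP2}.

Third, we explain how Theorem~\ref{main} is related to the approach
through permanents. If $\psi$ is a nontrivial additive character of
$\F$, orthogonality gives
$$N-(q-1)!=\left(1-\frac1q\right)q^{q/2}\operatorname{per}U,\qquad
U=\left(q^{-1/2}\psi(ab)\right)_{a,b\in\F}.$$
The matrix $U$ is unitary. So Theorem~\ref{main} can also be deduced from
the inequality $|\operatorname{per}U|\le1$ of Marcus and Newman
\cite{MN}, or from the Parseval argument of \cite{EMM}, of which our
proof is a counterpart without characters. For large $q$, the much harder
stability theorem of Berkowitz and Devlin \cite{BD}, applied to $U$,
saves a further exponential factor.

\end{document}
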